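\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\peg}{\textsc{Peg}\xspace}
\newcommand{\pegs}{\textsc{Peg}s\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}

\title{A Short Proof of the Kuratowski-Type Theorem for\\ Partially Embedded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a partially embedded graph (or \peg), a subgraph $H$ of a graph $G$ comes with a planar embedding, and the \peg is planar if this embedding extends to~$G$. Jel\'\i nek, Kratochv\'\i l and Rutter characterized the planar \pegs by 24 forbidden minors and one infinite family, the alternating chains.

We give a short proof of their theorem, with the same minor operations and the same list. After an argument about the bridges of a cycle, we trace non-planarity to two triples of edges whose prescribed rotations cannot be realized together. Menger's theorem then produces the obstructions. The proof needs no SPQR-trees, no results on contractible edges, and no enumeration of small 3-connected graphs.
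\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a graph, let $H$ be a subgraph of $G$, and let $\cH$ be a planar embedding of~$H$. We call $(G,H,\cH)$ a \emph{partially embedded graph} (\peg), and we call it \emph{planar} if $\cH$ is the restriction of some planar embedding of~$G$. Angelini et al.~\cite{angelini} gave a linear-time test for this property, and a simpler test was found by Fink, Rutter and Sandhya~\cite{frs}.

The combinatorial counterpart of these algorithms is a theorem of Jel\'\i nek, Kratochv\'\i l and Rutter~\cite{jkr}, which extends the theorems of Kuratowski~\cite{kuratowski} and Wagner~\cite{wagner}. It has been applied to Hanani--Tutte theorems~\cite{schaefer} and to crossing numbers of partially drawn graphs~\cite{hh}. The theorem concerns a minor order on \pegs generated by seven operations, and a list of \emph{obstructions}: the 24 \pegs of Table~\ref{tab:obstructions} and the $k$-fold alternating chains for $k\ge4$. The definitions are recalled in Section~\ref{sec:prelim}. A \peg is \emph{obstruction-free} if none of its \peg-minors is on the list.

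\begin{theorem}[\cite{jkr}]\label{thm:main}
The planar \pegs are exactly the obstruction-free ones.
\end{theorem}

The only earlier proof we know of is the original one. It starts from a characterization of planar \pegs by SPQR-trees~\cite{angelini} and treats P-nodes, R-nodes and cut-vertices in turn. Its longest part concerns an R-node in which two vertices ask for opposite embeddings. There, results on contractible and removable edges reduce the problem to graphs with at most seven vertices, which are examined in about twenty cases.

Our proof has three steps. First, we show that in a minimal counterexample every cycle of $H$ may be required to bound a face. What is left of the problem can be expressed by rotations alone. Second, a short induction shows that if these rotations cannot be realized, then two triples of edges are already in conflict. Third, the two triples cannot be separated by two vertices, since one side could then be flipped. Hence they are joined by disjoint paths, and the remaining obstructions are the results of contracting these paths. The third step replaces the case analysis mentioned above and is the main simplification.

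Several ideas come from earlier work. From~\cite{jkr} we take the extraction of an alternating chain from a shortest sequence of overlapping bridges, the change of cycle at a chord, the use of the cycle that surrounds a vertex of a 3-connected plane graph, and the plan of locating two opposite constraints. Proposition~\ref{prop:conflict} is close to the part of the characterization in~\cite{angelini} that deals with rotations; more general constraints of this kind are studied in~\cite{br}. Expressing relative positions by constraints at single vertices is an idea used in~\cite{frs}. We assume no result from these papers, only the classical facts stated in Section~\ref{sec:prelim}.

Section~\ref{sec:prelim} contains the definitions and the easy direction of the theorem. The three steps are carried out in Sections~\ref{sec:cycles}, \ref{sec:biconnected} and~\ref{sec:conflicts}. Section~\ref{sec:conclusion} closes with some remarks and questions.

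\section{Preliminaries and Notation}
\label{sec:prelim}

\paragraph{Embeddings}
Graphs are finite, and parallel edges occur only in auxiliary graphs. An \emph{embedding} is a crossing-free drawing on the oriented sphere, taken up to orientation-preserving homeomorphism. Equivalently, as in~\cite{jkr}, it is given by the \emph{rotations}, that is, the cyclic orders of the edges around the vertices, together with the vertices lying to the left of each oriented cycle. By Whitney's theorem~\cite{whitney}, the embedding of a 3-connected planar graph is unique up to mirror image.

A \emph{claw} consists of three edges, its \emph{legs}, with a common end, its \emph{center}. The other ends of the legs are its \emph{tips}. An embedding gives a claw one of two cyclic orders, and the mirror image gives it the other. Given cyclic orders at the vertices, two cycles \emph{cross} if they have exactly one common vertex and their edges alternate around it. This never happens in an embedding.

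\paragraph{Connectivity}
A \emph{separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union~$G$. Its \emph{boundary} is $V(G_1)\cap V(G_2)$, and its \emph{order} is the size of the boundary. Suppose that $G$ is biconnected and planar, that the boundary is $\{a,b\}$, and that both sides have edges. Let $G_i^+$ be $G_i$ with a new \emph{virtual} edge~$ab$. Both graphs $G_i^+$ are biconnected and planar. Any embeddings of them can be \emph{glued} to an embedding of~$G$, in which the edges of each side take the place of the other side's virtual edge in the rotations at $a$ and~$b$.

Besides Menger's theorem, we use two facts.
\begin{itemize}
\item[(C1)] If $ab$ is an edge of a biconnected graph, then the vertices can be ordered, with $a$ first and $b$ last, so that every other vertex has an earlier and a later neighbor~\cite{lec}.
\item[(C2)] Given two families of internally disjoint $u$--$v$ paths, there is a third such family that uses all first edges of the former and all last edges of the latter.
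\end{itemize}
The second is a form of Pym's theorem~\cite{pym,dt}. To see it, enlarge both families to maximum size along augmenting paths, which keeps their first and last edges in use, and splice them at a minimum separator.

\paragraph{Bridges}
Let $C$ be a cycle of~$G$. A \emph{$C$-bridge} is a chord of $C$, or a component of $G-V(C)$ together with its edges to~$C$. Its vertices on $C$ are its \emph{attachments}, and its other vertices form its \emph{interior}. Two distinct vertices of $C$ divide $C$ into two \emph{complementary arcs}. Two bridges \emph{overlap} unless there are complementary arcs such that one contains the attachments of the first bridge and the other those of the second. Two sets of vertices of $C$ \emph{alternate} if there are four distinct vertices, in cyclic order on $C$, that belong to the two sets in turn. The following facts are standard; see, e.g.,~\cite{bm}.
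\begin{itemize}
\item[(B1)] Overlapping bridges lie on opposite sides of $C$ in every embedding. Either their attachments alternate, or they have the same set of three attachments.
\item[(B2)] Let $C$ be a cycle of an embedded graph, and let $B$ be an additional $C$-bridge that overlaps no bridge on a given side of~$C$. Then some face on that side is incident with all attachments of $B$, and any embedding of $C\cup B$ with $B$ on that side can be inserted there.
\end{itemize}

\paragraph{\peg-minor operations}
The \emph{\peg-minors} of $(G,H,\cH)$ are obtained by repeating the following operations of~\cite{jkr}. Parallel edges that arise are reduced to one edge.
\begin{itemize}
\item \emph{Removal} of a vertex or of an edge from both $G$ and~$H$.
\item \emph{Relaxation} of a vertex or of an edge, that is, its removal from $H$ only.
\item Contraction of an edge of $H$, in $G$, $H$ and~$\cH$.
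\item \emph{Simple contraction} of an edge with at most one end in $H$. This leaves $H$ and $\cH$ unchanged.
\item \emph{Complicated contraction} of an edge whose ends lie in different components of $H$, share a face of $\cH$, and have degree at most one in~$H$. The edge is added to $\cH$ and then contracted.
\end{itemize}
When we exhibit an obstruction, we name the parts of $G$ and $H$ that are needed, and everything else is removed or relaxed. After that, simple contractions can shrink a connected subgraph with exactly one vertex of $H$ onto that vertex, and they can shorten a path with no inner vertex in $H$ to an edge.

\paragraph{Alternating chains}
For $k\ge3$, a \emph{$k$-fold alternating chain} is a \peg with the following properties.
\begin{itemize}
\item $H$ is a cycle $C$ together with two isolated vertices $x$ and $y$, which lie on the same side of $C$ if and only if $k$ is even.
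\item The rest of $G$ consists of edge-disjoint paths $P_1,\dots,P_k$ with ends on~$C$. The paths $P_1$ and $P_k$ have length two and middle vertices $x$ and $y$, and the others are single edges. The ends of $P_i$ and $P_j$ alternate if and only if $|i-j|=1$.
\item $C$ has length $k+1$. One of its vertices is an end of $P_2$ only, another is an end of $P_{k-1}$ only, and each remaining vertex is an end of two paths.
\end{itemize}
The only 3-fold chain is obstruction~4.

\begin{table}[tb]
\centering\small
\begin{tabular}{|c|l|l|}
\hline
No. & $H$ and $\cH$ & Edges of $G$ not in $H$\\
\hline
$K_5$, $K_{3,3}$ & empty & all edges of $K_5$ or of $K_{3,3}$\\
1 & triangle; $x$ and $y$ on opposite sides & $xy$\\
2 & star with leaves $a,b,c,d$ in this cyclic order & $ac,\ bd$\\
3 & cycle $abcd$; chord $ac$ and $x$ on opposite sides & $bd,\ xa,\ xc$\\
4 & cycle $abcd$; $x$ and $y$ on opposite sides & $bd,\ xa,\ xc,\ ya,\ yc$\\
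16 & cycle $abcd$; $x$ and $y$ on the same side & $xa,\ xc,\ yb,\ yd$\\
17 & triangle $abc$; $x$ and $y$ on the same side & $xa,\ xb,\ xc,\ ya,\ yb,\ yc$\\
\hline\hline
5 & claws $\{uw,ux,ux'\}$ and $\{vw,vy,vy'\}$ & $xy,\ xw,\ x'v,\ y'u$\\
9 & & $xy,\ x'w,\ x'x,\ y'u$\\
13 & & $xy,\ x'w,\ x'y,\ y'u$\\
8 & & $xy,\ x'w,\ x'x,\ y'w,\ y'y,\ uv$\\
15 & & $xy,\ x'w,\ x'y,\ y'w,\ y'y,\ uv$\\
12 & & $xy,\ x'v,\ x'w,\ y'u,\ y'w$\\
6 & & $xv,\ x'w,\ x'v,\ yu,\ y'w,\ y'u$\\
14 & & $xv,\ x'w,\ x'x,\ yu,\ y'w,\ y'u$\\
11 & & $xv,\ x'w,\ x'x,\ yu,\ y'w,\ y'y$\\
\hline
7 & claws $\{uv,ux,ux'\}$ and $\{vu,vy,vy'\}$ & $xy,\ x'v,\ x'x,\ y'u,\ y'y$\\
10 & & $xy,\ x'v,\ x'x,\ y'u,\ y'x$\\
\hline
18 & triangles $z_1z_2z_3$ and $y_1y_2y_3$ & $y_1z_1,\ y_2z_2,\ y_3z_3$\\
\hline
19 & triangle $z_1z_2z_3$ and claw $\{vy_1,vy_2,vy_3\}$ & $y_1z_1,\ y_2z_2,\ y_3z_3$\\
20 & & $y_1z_1,\ y_2z_2,\ vz_3,\ y_3y_1,\ y_3y_2$\\
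21 & & $y_1z_1,\ y_2z_2,\ vz_3,\ y_3y_1,\ y_3z_2$\\
22 & & $y_1z_1,\ y_2z_2,\ vz_3,\ y_3z_1,\ y_3z_2$\\
\hline
\end{tabular}
\caption{The 24 exceptional obstructions, up to isomorphism and mirror image. Above the double line, $x$ and $y$ are isolated vertices of~$H$. Below it, $\cH$ arises from an embedding of $G$ by reversing one of the two parts of~$H$.}
\label{tab:obstructions}
\end{table}

\paragraph{The exceptional obstructions}
In the lower part of Table~\ref{tab:obstructions}, $H$ is the union of two parts, each a claw or a triangle. To \emph{reverse} a claw is to reverse its rotation, and to reverse a cycle is to move the rest of $H$ to its other side. The embedding $\cH$ is defined by embedding $G$, restricting to $H$, and reversing one part. In each of these rows $G$ is a subdivision of a 3-connected planar graph, except that in 5 and~6 the edge $uv$ of that graph is replaced by two parallel paths, whose order affects neither claw. By Whitney's theorem, $\cH$ is well defined up to mirror image and does not extend to~$G$.

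The edge lists and their numbers follow the constructions in the text of~\cite{jkr}, which does not fix the order of 20--22. Our proof shows that every minimal non-planar \peg is a chain or is in the table. So the 24 minimal \pegs drawn in Figure~1 of~\cite{jkr} are necessarily its 24 entries.

The other obstructions are also non-planar. For 1 and~2 this is the Jordan curve theorem, and for 3, 4, 16, 17 and the chains it follows from~(B1). Every operation can be performed inside an embedding of $G$ that extends~$\cH$. Hence planar \pegs are obstruction-free, and it remains to prove the converse. We begin by excluding $K_5$ and $K_{3,3}$ (with Wagner's theorem), obstruction~1, and obstruction~2.

\begin{observation}\label{obs:basic}
Let $(G,H,\cH)$ be obstruction-free. Then
\begin{itemize}
\item[(a)] $G$ is planar;
\item[(b)] if $C$ is a cycle of $H$, no path in $G-V(C)$ joins vertices of $H$ on opposite sides of~$C$;
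\item[(c)] no two cycles of $G$ cross, in the order given by $\cH$, at a vertex where their four edges belong to~$H$.
\end{itemize}
\end{observation}

\section{Cycles of the Embedded Subgraph}
\label{sec:cycles}

The aim of this section is to show that in a minimal counterexample every cycle of $H$ has an empty side. We first observe that the last condition in the definition of a chain comes for free.

\begin{lemma}\label{lem:chain}
If a \peg has the first two properties of a $k$-fold alternating chain, $k\ge 3$, then contracting edges of $C$ turns it into such a chain.
\end{lemma}

\begin{proof}
We may assume that the $2k$ ends of the paths are distinct: ends that coincide can be moved apart along $C$ without creating an alternation, and the contractions below will merge them again. Draw $C$ as a circle and the paths as straight chords. The chords $P_i$ and $P_{i+1}$ meet in a point $c_i$ and form four rays from $c_i$ to~$C$. Call a ray \emph{bare} if no third chord meets it. Three rays are bare at $c_1$ and at $c_{k-1}$, and two neighboring rays are bare at every other~$c_i$. Each end lies on exactly one bare ray.

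The ends divide $C$ into $2k$ arcs. Call an arc \emph{essential} if its two ends belong to chords that meet. The union of the chords is connected and no three of them meet pairwise. Therefore the part of $C$ between two neighboring rays at $c_i$ contains no further end if and only if both rays are bare. It follows that there are $2+2+(k-3)=k+1$ essential arcs. Every end bounds exactly one of them, except for the ends of the middle bare rays at $c_1$ and $c_{k-1}$, which belong to $P_2$ and $P_{k-1}$ and bound two.

Contract each essential arc to an edge and each other arc to a vertex. This merges the remaining $2k-2$ ends in pairs. It never merges ends of chords that meet, so all alternations survive.
\end{proof}

Let $C$ be a cycle of $H$ in an obstruction-free \peg. A $C$-bridge is \emph{anchored} if it is an edge of $H$ or has a vertex of $H$ in its interior. By Observation~\ref{obs:basic}(b), the part of $H$ in an anchored bridge lies on one side of $C$ in~$\cH$. We call this side \emph{prescribed}.

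\begin{lemma}\label{lem:sides}
Let $C$ be a cycle of $H$ in an obstruction-free \peg. The $C$-bridges can be assigned to the two sides of $C$ so that anchored bridges get their prescribed sides and overlapping bridges get opposite sides.
\end{lemma}

\begin{proof}
The overlap graph of the bridges is bipartite, because $G$ is planar. If the assignment does not exist, this graph has a path $B_1,\dots,B_k$, $k\ge2$, between anchored bridges whose prescribed sides are equal for even $k$ and opposite for odd~$k$. Choose $C$ and the path so that $k$ is minimum. Then the path is induced and its inner bridges are not anchored.

If two consecutive bridges have the same three attachments, then they overlap the same other bridges. So $k=2$, and contracting their interiors gives obstruction~17. By (B1), we may thus assume that the attachments of consecutive bridges alternate.

\emph{Case 1.} One of $B_1$ and $B_k$ is an edge of~$H$. Say that $B_1$ is the edge $e=ab$ and lies to the left of~$C$. Let $\alpha$ and $\beta$ be the arcs between $a$ and $b$, and let $F_\alpha$ and $F_\beta$ be the faces of $C+e$ in $\cH$ bounded by $\alpha+e$ and $\beta+e$. A bridge attached to an inner vertex of $\alpha$ has no vertex of $H$ in $F_\beta$, by Observation~\ref{obs:basic}(b), and it is not an edge of $H$ drawn in~$F_\beta$. The same holds with $\alpha$ and $\beta$ exchanged. As $B_2$ is attached to inner vertices of both arcs, it is not prescribed to the left, and hence $k\ge3$.

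Suppose that some $B_j$ with $j\ge3$ is attached to $a$ and $b$ only. It overlaps the same bridges as $e$, so $j=k=3$. Its interior contains a vertex of $H$ to the right of $C$, and $B_2$ contains a path between the interiors of $\alpha$ and~$\beta$. This gives obstruction~3.

So no such $B_j$ exists. None of $B_3,\dots,B_k$ overlaps $e$, while consecutive ones overlap each other. Hence all their attachments lie on one arc, say $\alpha$, and each is attached to an inner vertex of~$\alpha$. They are therefore also bridges of the cycle $C'=\alpha+e$, oriented like $C$ along~$\alpha$. Since $B_k$ has no part of $H$ in $F_\beta$, its prescribed side is the same for $C'$ as for~$C$.

Let $B'$ be the $C'$-bridge containing $\beta$ and~$B_2$. It is prescribed to the right. An arc of $C'$ with no attachment of $B'$ in its interior is either $e$ or a subpath of $\alpha$ with no attachment of $B_2$ in its interior. No such arc contains all attachments of $B_3$, so $B'$ overlaps~$B_3$. Now $B',B_3,\dots,B_k$ contradicts the minimality of~$k$.

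\emph{Case 2.} The interiors of $B_1$ and $B_k$ contain vertices $x$ and $y$ of~$H$. Let $A_i$ be the set of attachments of~$B_i$. We shrink these sets to pairs, one at a time, so that consecutive sets still alternate. For $i=1$ and $i=k$ this is immediate. For $1<i<k$, there are complementary arcs $\alpha\supseteq A_{i-1}$ and $\beta\supseteq A_{i+1}$. The set $A_i$ has a vertex strictly between two vertices of $A_{i-1}$ on $\alpha$, and a vertex strictly between two vertices of $A_{i+1}$ on~$\beta$. These two vertices form the required pair.

Reduce each inner bridge to an edge joining its pair. Contract the interiors of $B_1$ and $B_k$ onto $x$ and $y$, and keep only the edges to their pairs. For $k=2$ we obtain obstruction~16, and for $k\ge3$ Lemma~\ref{lem:chain} gives an alternating chain.
\end{proof}

We can now describe the cycles of a minimal counterexample.

\begin{proposition}\label{prop:cactus}
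Let $(G,H,\cH)$ be a non-planar obstruction-free \peg that becomes planar when any vertex or edge is removed. Then the cycles of $H$ can be oriented so that the following holds.
\begin{itemize}
\item[(a)] In $\cH$, nothing lies to the right of any cycle of~$H$.
\item[(b)] For each cycle $C$ of $H$, some embedding of $G$ has nothing to the right of~$C$.
\item[(c)] Two distinct cycles of $H$ have at most one common vertex.
\end{itemize}
\end{proposition}

\begin{proof}
Let $C$ be a cycle of $H$, and assign sides to its bridges by Lemma~\ref{lem:sides}. If some bridges are not anchored, remove them and extend $\cH$ to the remaining graph. The anchored bridges then lie on their assigned sides, and (B2) lets us put back the others, a contradiction. So all bridges are anchored.

Suppose that both sides are used. Then $C$ with the left bridges and $C$ with the right bridges both form planar \pegs. Their embeddings occupy opposite sides of $C$ and combine to an extension of~$\cH$. Hence only one side is used, and we orient $C$ so that it is the left one. This proves~(a). No two bridges overlap, so (b) follows from~(B2).

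If (c) fails, then $H$ contains a union $\Theta$ of three internally disjoint paths with the same ends. A further vertex or edge of $H$ would lie in a face of $\Theta$, and the cycle bounding this face would violate~(a). So $H=\Theta$, and $G\neq\Theta$ because the \peg is non-planar. In any embedding of $G$, some face of $\Theta$ contains a bridge of its bounding cycle. This bridge is not anchored, a contradiction.
\end{proof}

\section{Biconnected Pegs}
\label{sec:biconnected}

From now on, suppose that Theorem~\ref{thm:main} fails. Take a counterexample with $G$ minimal, and orient the cycles of $H$ as in Proposition~\ref{prop:cactus}. In this section we find two claws that cannot both be embedded correctly.

Call an embedding of a subgraph of $G$ \emph{tidy} if it gives the edges of $H$ their rotations from $\cH$, and the right side of each cycle of $H$ in this subgraph is a face. We call these faces \emph{holes}. By Proposition~\ref{prop:cactus}(c), no edge has holes on both sides. By Proposition~\ref{prop:cactus}(a), a tidy embedding of $G$ would extend $\cH$, so there is none.

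Being obstruction-free and the conclusions of Proposition~\ref{prop:cactus} pass to subgraphs. We may therefore assume that $G$ has no tidy embedding, while each of its proper subgraphs has one.

\subsection{Reduction to rotations}

\begin{lemma}\label{lem:biconnected}
The graph $G$ is biconnected.
\end{lemma}

\begin{proof}
Clearly $G$ has at least three vertices. If it is a disjoint union of two proper subgraphs, take tidy embeddings of both and place each in a face of the other that is not a hole. The result is tidy.

Suppose that $s$ is a cut-vertex. Each component of $G-s$ forms a \emph{branch} together with its edges to~$s$. Any two edges at $s$ in one branch lie on a cycle of that branch. By Observation~\ref{obs:basic}(c), the $H$-edges of two branches do not alternate around $s$, so there is a branch $G_1$ whose $H$-edges at $s$, if any, are consecutive in~$\cH$. Let $G_2$ be the union of the other branches.

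In a tidy embedding of each $G_i$, choose an angle at $s$ that is not in a hole. If both graphs have $H$-edges at $s$, choose it in the gap between the $H$-edges of $G_i$ where $\cH$ places those of the other graph. This gap is not in a hole, by Proposition~\ref{prop:cactus}(a). Joining the embeddings at these angles gives a tidy embedding of~$G$.
\end{proof}

A cycle of $H$ is \emph{lone} if it is a component of $H$ and has exactly one bridge in~$G$. The next lemma shows that for all other cycles the rotations already force the hole.

\begin{lemma}\label{lem:lone}
If a cycle $C$ of $H$ is not lone, then every $C$-bridge contains an edge of $H$ incident with~$C$.
\end{lemma}

\begin{proof}
Suppose that a bridge $B$ contains no such edge. It is not the only bridge, since $C$ is not lone. So both $C\cup B$ and the union $G'$ of $C$ and the other bridges have tidy embeddings. By Proposition~\ref{prop:cactus}(b), $B$ overlaps no other bridge, and we insert it into a face of $G'$ to the left of $C$ by~(B2).

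This face is incident with at least two vertices of $C$, so it is not a hole, by Proposition~\ref{prop:cactus}(c). Every cycle of $H$ not contained in $G'$ lies in the interior of $B$ and keeps its hole. The rotations of the $H$-edges are unchanged. Thus $G$ has a tidy embedding, a contradiction.
\end{proof}

\subsection{Partial rotation schemes}

A \emph{partial rotation scheme} of a loopless multigraph specifies, at each vertex, a set of \emph{marked} edges and a cyclic order on this set. An edge may be marked at one end only. The scheme is \emph{crossing-free} if no two cycles cross in it, with their four edges marked at the common vertex. A claw is \emph{marked} if its legs are marked at its center, and an embedding \emph{satisfies} it if it gives the legs their prescribed order.

A \emph{conflict} is a pair of marked claws with distinct centers $u$ and $v$ such that
\begin{itemize}
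\item no embedding satisfies both claws, and
\item every edge $uv$ that is marked at both ends belongs to both claws or to neither.
\end{itemize}

\begin{proposition}\label{prop:conflict}
Let $F$ be a biconnected planar multigraph with a crossing-free partial rotation scheme. If no embedding of $F$ agrees with the scheme, then there is a conflict.
\end{proposition}

\begin{proof}
We use induction on the number of edges, counting a bundle of parallel edges as biconnected.

\emph{Case 1.} $F$ has only two vertices $u$ and~$v$. Compare the prescribed order at $u$ with the reverse of the prescribed order at~$v$. If they agree on the edges marked at both ends, they extend to a common cyclic order of all edges, which gives an embedding. So they disagree on three edges, and these form a conflict.

\emph{Case 2.} $F$ has at least three vertices, and it has parallel edges or a separating pair. Then there is a separation $(F_1,F_2)$ with boundary $\{a,b\}$ in which $F_1$ is a component of $F-\{a,b\}$ with its edges to $a$ and $b$, and $F_2$ has at least two edges. Both $F_1-\{a,b\}$ and $F_2-a$ are connected. Hence any two edges of $F_1$ at $a$ and any two edges of $F_2$ at $a$ lie on two cycles that share only~$a$. Consequently the edges of $F_1$ are consecutive at $a$ in every embedding, and its marked edges are consecutive in the prescribed order. The same holds at~$b$.

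Let $\{i,j\}=\{1,2\}$. In $F_i^+$, mark the virtual edge at $a$ if $F_j$ has marked edges at $a$, and let it take their place in the cyclic order. Do the same at~$b$. The new scheme is crossing-free, because the virtual edge can be replaced by an $a$--$b$ path in $F_j$ with any given first edge, or with any given last edge.

If both $F_1^+$ and $F_2^+$ had embeddings that agree with their schemes, gluing would give one for~$F$. So by induction some $F_i^+$ has a conflict. Where the virtual edge is a leg, replace it by an edge of $F_j$ marked at the center of that claw. If it is a leg of both claws and $F_j$ has an edge $ab$ marked at both ends, use this edge for both. The new claws then have the second property of a conflict. They also have the first. Indeed, from an embedding of $F$ that satisfies both, delete all of $F_j$ except an $a$--$b$ path. Since the edges of $F_j$ are consecutive at $a$ and at $b$, we obtain an embedding of $F_i^+$ that satisfies both original claws.

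\emph{Case 3.} $F$ is simple and has no separating pair. A triangle has no claws, so $F$ is 3-connected. Fix an embedding, and let $s$ be a vertex with at least three marked edges. The face of $F-s$ containing $s$ is bounded by a cycle $D$, which visits the neighbors of $s$ in the order of the rotation.

Let $e$ and $f$ be consecutive among the marked edges at $s$ in the embedding. If two other marked edges $g$ and $h$ alternated with them in the prescribed order, two disjoint subpaths of $D$ would complete $e,f$ and $g,h$ to crossing cycles. Thus $e$ and $f$ are consecutive in the prescribed order too. Hence the prescribed order at $s$ is either the embedded order or its reverse.

Neither the embedding nor its mirror image agrees with the scheme, so there are vertices $u$ and $v$ of both kinds. Choose marked claws at $u$ and $v$, both containing $uv$ if this is an edge marked at both ends. By Whitney's theorem they form a conflict.
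\end{proof}

We apply this to~$G$. Mark every edge of $H$ at both ends, with the orders given by~$\cH$. For each lone cycle $C$, choose one more edge at a vertex of $C$, mark it there, and prescribe it to the left of~$C$. This vertex has only three marked edges, so the scheme is crossing-free by Observation~\ref{obs:basic}(c). By Lemma~\ref{lem:lone}, an embedding that agrees with the scheme has all bridges of each cycle of $H$ on the left, and so it is tidy. Therefore $G$ has a conflict.

\section{Conflicts}
\label{sec:conflicts}

Let $X$ and $Y$ be the claws of the conflict, with centers $u$ and~$v$. We will derive an obstruction from them. Each is either a claw of $H$ or the marked claw of a lone cycle. Its \emph{support} is the claw itself in the first case and the lone cycle in the second. A lone cycle is a component of $H$, so it is disjoint from the other support.

If both are claws of $H$, then an edge $uv$ belongs to both or to neither. Moreover, $X\cup Y$ is a forest. Otherwise it would contain a cycle of $H$ using two legs of each claw, and by Proposition~\ref{prop:cactus}(a) and~(b), some embedding would satisfy both claws.

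Relax all of $H$ except for the two supports. Fix an embedding $\cG$ of $G$ that satisfies $X$, and hence violates~$Y$. Then $\cH$ is obtained from the restriction of $\cG$ by reversing the support of~$Y$. This remains true when we perform the contractions below in $\cG$ as well. \emph{To find an obstruction from the lower part of Table~\ref{tab:obstructions}, it is thus enough to produce the right graphs $G$ and~$H$.}

\subsection{Separating the two claws}

We need only one more consequence of the conflict. It and the two lemmas after it are symmetric in $X$ and~$Y$.

\begin{lemma}\label{lem:flip}
There is no separation $(G_1,G_2)$ of order at most two with at least two legs of $X$ in $G_1$ and at least two legs of $Y$ in~$G_2$.
\end{lemma}

\begin{proof}
Such a separation has order exactly two, as $G$ is biconnected. Regard $X$ as a claw of $G_1^+$, with the virtual edge standing for a possible leg in $G_2$, and regard $Y$ as a claw of~$G_2^+$. Taking mirror images if necessary, embed each of the two graphs so that its claw is satisfied. Gluing gives an embedding that satisfies both.
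\end{proof}

A \emph{fork} for $X$ with \emph{ends} $a$ and $b$ consists of
\begin{itemize}
\item two paths from $u$ to $a$ and to $b$ that start with legs of $X$ and share only $u$, and
\item a connected subgraph, the \emph{middle}, that is disjoint from both paths, contains the third tip, and has a neighbor other than $u$ on each path.
\end{itemize}

\begin{lemma}\label{lem:fork}
Let $(G_1,G_2)$ be a separation with boundary $\{u,a,b\}$ such that $G_1$ contains $X$ and $G_2$ contains at least two legs of~$Y$. Then $G_1$ contains a fork for $X$ with ends $a$ and~$b$.
\end{lemma}

\begin{proof}
Let $J$ be $G_1-u$ with the edge $ab$ added if it is missing. This graph is connected. Let $L$ be its block containing~$ab$. Join the three tips to $L$ by paths $Q_1,Q_2,Q_3$ in $J$ that meet $L$ only in their last vertices $p_1,p_2,p_3$. If $p_i=p_j$ for some $i\ne j$, then $\{u,p_i\}$ separates two legs of $X$ from $G_2$, contrary to Lemma~\ref{lem:flip}. So the $p_i$ are distinct, the paths $Q_i$ are disjoint, and $L$ is biconnected.

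Order the vertices of $L$ from $a$ to $b$ as in~(C1), and assume that $p_1<p_2<p_3$. Continue $Q_1$ by a decreasing path to $a$, and $Q_3$ by an increasing path to~$b$. With the corresponding legs, these are the two paths of the fork. A decreasing path from $p_2$ to $a$ avoids the second of them and meets the first, and an increasing path from $p_2$ to $b$ does the opposite. Stop both just before they first meet, and add them to $Q_2$ to form the middle. None of these paths uses the edge~$ab$.
\end{proof}

The next lemma connects a claw to the part of the graph that contains the other one.

\begin{lemma}\label{lem:link}
Let $(G_1,G_2)$ be a separation with boundary $S$ such that $G_1$ contains at least two legs of $X$ but not the vertex~$v$. Then $G_2$ contains
\begin{itemize}
\item[(i)] three paths from $v$ to $S$ that start with the legs of $Y$ and share only $v$, or
\item[(ii)] a fork for $Y$ with ends $c$ and $d$, and three disjoint paths from $\{v,c,d\}$ to $S$ that meet the fork only in their first vertices.
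\end{itemize}
In both cases this subgraph meets $G_1$ only in the last vertices of the three paths.
\end{lemma}

\begin{proof}
We always stop a path at its first vertex in~$S$. If (i) fails, Menger's theorem gives a set $T$ of at most two vertices that separates the tips of $Y$ from $S$ in $G_2-v$. Let $G_3$ consist of $Y$, of $T$, and of the components of $G_2-v-T$ that contain a tip, with all their incident edges. Let $G_4$ be the rest of $G_2$, so that $(G_3,G_1\cup G_4)$ is a separation with boundary $T\cup\{v\}$. By Lemma~\ref{lem:flip}, $T$ has two vertices $c$ and $d$, and by Lemma~\ref{lem:fork}, $G_3$ contains a fork for $Y$ with these ends.

If $G_4$ had no three disjoint paths from $\{v,c,d\}$ to $S$, it would have a separation of order at most two with $\{v,c,d\}$ on one side and $S$ on the other. Adding $G_3$ and $G_1$ to the respective sides would contradict Lemma~\ref{lem:flip}. The three paths give~(ii).
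\end{proof}

\subsection{One of the supports is a cycle}

Suppose that the support of $X$ is a lone cycle~$C$. If the support of $Y$ is a cycle too, then Menger's theorem and Lemma~\ref{lem:flip} give three disjoint paths between the two cycles. This yields obstruction~18.

Otherwise, apply Lemma~\ref{lem:link} with $G_1=C$, and contract $C$ to a triangle on the ends of the three paths. Outcome~(i) yields obstruction~19. In outcome~(ii), the path starting at $v$ becomes an edge~$vz_3$. The other two paths extend the paths of the fork to $C$, and we contract the extended paths to $vy_1z_1$ and~$vy_2z_2$. The middle of the fork becomes the tip~$y_3$. It is adjacent to $y_1$ or $z_1$, and to $y_2$ or~$z_2$. This is obstruction 20, 21 or~22.

\subsection{Both supports are claws}

A \emph{rail} is a $u$--$v$ path that starts with a leg of $X$ and ends with a leg of~$Y$. A \emph{frame} consists of one or more internally disjoint rails and, for each leg not on these rails, a connected subgraph containing its tip. These subgraphs are the \emph{pieces} of the frame, and they must be disjoint from each other and from the rails. A \emph{further path} is a path that uses no edge of the frame or of $H$, and has no inner vertex in the frame.

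We first list the frames that give obstructions, and then show that one of them exists.

\begin{lemma}\label{lem:frames}
Each of the following frames, also with $X$ and $Y$ exchanged, yields an obstruction.
\begin{itemize}
\item[(a)] Three rails.
\item[(b)] Two rails, a piece $K_X$ for $X$, and a piece $K_Y$ for $Y$, where one of the following holds:
\begin{itemize}
\item[(b1)] $K_X$ is adjacent to $v$, $K_Y$ is adjacent to $u$, and a further path joins the interiors of the rails;
\item[(b2)] $K_X$ is adjacent to the interiors of both rails, and $K_Y$ is adjacent to $u$;
\item[(b3)] both pieces are adjacent to the interiors of both rails, and a further path joins $u$ to $v$;
\item[(b4)] $K_X$ is adjacent to $v$, $K_Y$ is adjacent to $u$, and both are adjacent to the interior of the same rail.
\end{itemize}
\item[(c)] One rail and pieces $K_X,K_X',K_Y,K_Y'$. Here $K_X$ is adjacent to $v$, and $K_X'$ is adjacent to the interior of the rail and to $v$ or~$K_X$. Likewise, $K_Y$ is adjacent to $u$, and $K_Y'$ is adjacent to the interior of the rail and to $u$ or~$K_Y$.
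\end{itemize}
\end{lemma}

\begin{proof}
Contract each piece onto its tip. As $X\cup Y$ is a forest, at most one rail lies in~$H$. If none does, then $X$ and $Y$ are disjoint, because a common tip or a common leg would form such a rail. In that case we shrink the interior of one rail to an edge between two tips and apply a complicated contraction to this edge. So we may assume that exactly one rail lies in~$H$. This \emph{short} rail is a path $uwv$ or the edge~$uv$. Every other rail contains two distinct tips, and we contract it to a path of length three through them.

In~(a), contract the short rail to a vertex. The other rails become two triangles through this vertex. They do not cross in $\cG$, and reversing $Y$ exchanges its two remaining legs, so they cross in~$\cH$. This is obstruction~2.

In~(b), let the long rail be $uxyv$, and let the pieces become $x'$ and~$y'$. A neighbor in the interior of the long rail is now $x$ or~$y$. If both $x'y$ and $y'x$ are edges, we have three rails and (a) applies, so assume otherwise. In (b1)--(b3) both rails have inner vertices, so the short rail is~$uwv$. Up to exchanging $X$ and $Y$, we read off obstruction~5 in~(b1), obstruction 9 or~13 in~(b2), and obstruction 8 or~15 in~(b3). In~(b4), if the pieces are adjacent to the interior of the short rail, we have obstruction~12. Otherwise we contract the short rail to an edge and obtain obstruction 7 or~10.

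In~(c) the rail is $uwv$, and the pieces become $x,x',y,y'$. We obtain obstruction~6, 14 or~11, according to whether we use none, one or both of the edges $x'x$ and~$y'y$.
\end{proof}

\begin{proposition}\label{prop:frame}
The graph $G$ contains one of the frames of Lemma~\ref{lem:frames}.
\end{proposition}

\begin{proof}
We distinguish whether the legs of each claw extend to three internally disjoint $u$--$v$ paths.

\emph{Case 1.} For one of the claws, say $X$, they do not. If $uv$ were a leg, then by Menger's theorem a single vertex $a\ne v$ would separate the other two tips from $v$ in $G-u$, and $\{u,a\}$ would contradict Lemma~\ref{lem:flip}. So $uv$ is a leg of neither claw, and at most two vertices other than $v$ separate the tips of $X$ from $v$ in $G-u$. As in the proof of Lemma~\ref{lem:link}, we get a separation $(G_1,G_2)$ with boundary $\{u,a,b\}$ such that $G_1$ contains $X$ but not~$v$. By Lemma~\ref{lem:fork}, $G_1$ contains a fork for $X$ with ends $a$ and~$b$. Now apply Lemma~\ref{lem:link} with $S=\{u,a,b\}$.

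In outcome~(i), the paths to $a$ and $b$ complete the paths of the fork to two rails. Let $K_X$ be the middle of the fork, and let $K_Y$ be the interior of the path to~$u$. This is~(b2).

In outcome~(ii), suppose first that one of the three paths joins $v$ to~$u$. The other two connect the forks into two rails, and the two middles give~(b3). Otherwise we may assume that the paths join $v$ to $a$, $c$ to $u$, and $d$ to~$b$. Together with the paths of the forks, they form three internally disjoint $u$--$v$ paths. The one through $b$ and $d$ is a rail. Let $K_X$ be the interior of the one that runs through $a$, let $K_Y$ be the interior of the remaining one, and let $K_X'$ and $K_Y'$ be the two middles. This is~(c).

\emph{Case 2.} For both claws they do. By~(C2), some family of internally disjoint $u$--$v$ paths uses all legs of both claws. Choose one with as few paths as possible. It consists of $r$ rails, $3-r$ \emph{$X$-paths} that use a leg of $X$ only, and $3-r$ \emph{$Y$-paths} that use a leg of $Y$ only. The $X$-paths and $Y$-paths have inner vertices, since $uv$ is not a leg of just one claw.

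Two paths of the family are \emph{linked} if their interiors are joined by a path in $G-\{u,v\}$ with no inner vertex on the family. No $X$-path is linked to a $Y$-path, since we could replace the two by one rail. In particular, a link leaving an $X$-path and a link leaving a $Y$-path share no inner vertex. We therefore get a frame by taking as pieces the interiors of the $X$-paths and $Y$-paths, enlarged by the interiors of the links that we use.

A subfamily with no link to the other paths is cut off from them by $\{u,v\}$. By Lemma~\ref{lem:flip}, it cannot contain at least two legs of one claw and at most one leg of the other.

If $r=3$, we have~(a). If $r\le1$, then the $X$-paths contain at least two legs of $X$ and none of $Y$, so one of them is linked to a rail, and $r=1$. Likewise some $Y$-path is linked to the rail, and we have~(c).

Finally, let $r=2$, and let $P$ be the $X$-path and $Q$ the $Y$-path. If the rails are linked, we have~(b1). If $P$ or $Q$ is linked to both rails, we have~(b2). If $P$ and $Q$ are linked to the same rail, we have~(b4). Otherwise we can name the rails $Z_1$ and $Z_2$ so that there is no link between $\{P,Z_1\}$ and $\{Q,Z_2\}$. But $\{P,Z_1\}$ contains two legs of $X$ and only one leg of $Y$, which is impossible.
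\end{proof}

In every case the conflict has produced an obstruction in an obstruction-free \peg. This contradiction completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}

The proof sorts the obstructions by their cause. The chains and obstructions 1, 3, 4, 16 and~17 express that the bridges of one cycle of $H$ cannot be distributed to its two sides. Obstruction~2 is a pair of crossing cycles. Apart from $K_5$ and $K_{3,3}$, each of the others is a way of joining two claws or cycles so that neither can be flipped alone.

As observed in~\cite{jkr}, Theorem~\ref{thm:main} and a planarity test for \pegs give a polynomial-time algorithm that finds an obstruction in a non-planar \peg: apply operations as long as the result stays non-planar. The same paper asks for a linear-time algorithm. Section~\ref{sec:conflicts} needs only a bounded number of disjoint-path computations and vertex orderings once the conflict is known, but our use of minimality does not give such a bound for the earlier steps. We also do not know whether the reduction to two claws has an analogue on other surfaces. For the related problem of removing crossings by a homotopy, Dubois~\cite{dubois} has recently found obstructions of bounded size on all compact orientable surfaces.

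\end{document}
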